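\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\dist}{dist}
\def\Gh{{\widehat G}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\Lap{{\mathcal L}}
\def\dd{\,{\rm d}}
\def\jp#1{{\langle{#1}\rangle}}

\begin{document}
\title[H\"ormander classes on compact homogeneous spaces]
{H\"ormander classes on compact homogeneous spaces and the sharp loss of derivatives for matrix symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

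\begin{abstract}
We characterise the H\"ormander classes $\Psi^m_{\rho,\delta}$ on every compact homogeneous space $G/K$, and on homogeneous vector bundles, by estimates for the rectangular matrix symbol that the operator determines. The operator norm estimates known from compact Lie groups suffice if and only if $\rho=1$ or the isotropy representation has finite orbits. In general they lose exactly $\kappa(1-\rho)/2$ derivatives, where $\kappa$ is the largest dimension of an isotropy orbit, and no unitarily invariant norm removes the loss. A norm of Carleson type, equal to the operator norm on a group, gives an exact characterisation for all $\frac12\le\rho\le1$ and $1-\rho\le\delta\le1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An operator on a closed manifold $M$ belongs to H\"ormander's class $\Psi^m_{\rho,\delta}(M)$ if its Schwartz kernel is smooth off the diagonal and its localisations to charts have symbols with
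\begin{equation}\label{eq:S}
 |\partial_\eta^\alpha\partial_x^\beta a(x,\eta)|\le C_{\alpha\beta}\jp{\eta}^{m-\rho|\alpha|+\delta|\beta|},
 \qquad \jp{\eta}=(1+|\eta|^2)^{1/2}.
\end{equation}
Usually one assumes $1-\rho\le\delta<\rho$, but the condition is independent of the charts whenever $\rho\ge\frac12$ and $\delta\ge1-\rho$.

On a compact Lie group $G$ the charts can be dispensed with. Ruzhansky and Turunen \cite{RT} developed a calculus of symbols $\sigma_A(x,\xi)$ whose values are square matrices acting in the irreducible representations $\xi$. Ruzhansky, Turunen and Wirth \cite[Theorem 2.2]{RTW} characterised $\Psi^m_{1,0}(G)$ by the decay, in the operator norm, of the differences of this symbol. Fischer \cite{Fischer} extended the result to $1-\rho\le\delta<\rho$.

Quotients $M=G/K$ have mostly been approached through the group. Averaging of operators from $G$ to $G/K$ is treated in \cite{RT}, and Connolly \cite{Connolly} studied liftings and difference operators, particularly on spheres. Symbolic characterisations on homogeneous vector bundles are given by Wilson \cite{Wilson} for type $(1,0)$, and for $1-\rho\le\delta<\rho$ by Cardona, Kumar and Ruzhansky \cite{CKR}, whose calculus is induced from a vector-valued calculus on $G$.

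However, an operator on $G/K$ determines only a rectangular block of a square symbol, namely its restriction to the $K$-fixed vectors. Filling the rest with zeros produces a kernel on $G$ which is invariant under translation by $K$. The estimates of the group force this kernel to be smooth off the identity, and hence everywhere if $\dim K>0$. So, apart from smoothing operators, those estimates can hold only for some other extension of the block, which has to be found first. The question we answer is how to recognise $\Psi^m_{\rho,\delta}(G/K)$ from the block itself.

The obvious guess is that the theorem of \cite{RTW,Fischer} remains true for the block, with differences defined by functions on $G/K$. Theorem \ref{thm:op} decides this. The guess is right for $\rho=1$. For $\rho<1$ it is wrong on every space whose isotropy representation has an orbit of positive dimension, and we find the exact number of derivatives lost. Theorem \ref{thm:main} gives a criterion without loss on every $G/K$. It uses one norm for all $m,\rho,\delta$, and it also tells exactly when the block has an extension of the kind just described. For trivial $K$ it contains the characterisations in \cite{RTW,Fischer}, which are not used in the proof. We do not treat $\rho<\frac12$.

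We compare the matrix symbol with a scalar symbol in exponential coordinates, in the spirit of Widom \cite{Widom}, Taylor \cite{Taylor} and Safarov \cite{Safarov}. The main tool is an equivariant dilation of the generators of a representation to commuting operators. It is modelled on the approximate joint measurement of non-commuting observables, see \cite{AK,Hastings}. We also use Fischer's interpretation of differences through tensor products \cite{Fischer}.

\subsection{}
Our notation is as follows. Let $K$ be a closed subgroup of a compact Lie group $G$, and put $M=G/K$, $o=eK$, $n=\dim M\ge1$ and $n'=\dim G$. Invariant measures on $G$, $K$ and $M$ have mass one. Fix an ${\rm Ad}$-invariant inner product on $\fg$ and an orthonormal basis $X_1,\dots,X_{n'}$, and let $\partial_x^\beta$ be the ordered monomials in these left-invariant vector fields. Let $\fp=\fk^\perp$, let $Z_\fp$ be the projection of $Z\in\fg$ to $\fp$, and write $k\eta={\rm Ad}(k)\eta$. We set
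$$
 \kappa=\max_{\eta\in\fp}\dim K\eta .
$$

For a unitary representation $\pi$ on $V_\pi$ we put $D_X=-i\,{\rm d}\pi(X)$ and $D_j=D_{X_j}$. The orthogonal projection onto the space $V_\pi^K$ of $K$-fixed vectors is $P_\pi$. For $[\xi]\in\Gh$ we have $\sum_jD_j^2=\lambda_\xi^2I$ with $\lambda_\xi\ge0$, and we write $\jp{\xi}=(1+\lambda_\xi^2)^{1/2}$, $d_\xi=\dim V_\xi$ and $k_\xi=\dim V_\xi^K$. Let $\Lap$ be the Laplacian of the induced metric on $M$. By the Peter--Weyl theorem, if $e_j$ runs through an orthonormal basis of $V_\xi^K$, then the coordinates of the functions $\sqrt{d_\xi}\,\xi(y)e_j$ form an orthonormal basis of $L^2(M)$. They are eigenfunctions of $\Lap$ with eigenvalues $-\lambda_\xi^2$, so Weyl's law gives
\begin{equation}\label{eq:weyl}
 \sum_{\lambda_\xi\le\lambda}d_\xi k_\xi\le C\lambda^n,\qquad\lambda\ge1 .
\end{equation}

Distributions $r$ are functionals on $C^\infty(M)$, and $\F r(\pi)=\jp{r,\pi(\cdot)P_\pi}$. For a continuous linear operator $A$ on $C^\infty(M)$ and $x\in G$ define the kernel $r_x$ by $\jp{r_x,f}=A\big(f(x^{-1}\,\cdot)\big)(xo)$. The {\em symbol} of $A$ is
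$$
 \sigma_A(x,\xi)=\F r_x(\xi)=\xi(x)^*A(\xi P_\xi)(xo).
$$
It is in effect a $d_\xi\times k_\xi$ matrix, and with $\widehat f(\xi)=\int_Gf(yo)\xi(y)^*\dd y$ we have
$$
 Af(xo)=\sum_{[\xi]\in\Gh}d_\xi\trace\big(\xi(x)\sigma_A(x,\xi)\widehat f(\xi)\big).
$$
By this formula, an operator $C^\infty(M)\to\mathcal D'(M)$ satisfying any of the symbol estimates below is continuous on $C^\infty(M)$, so that assumption costs nothing.

Section \ref{sec2} states the results and gives examples. The characterisations are proved in Section \ref{sec3}, the loss is computed in Section \ref{sec4}, and Section \ref{sec5} deals with vector bundles.

\section{Characterisations of H\"ormander's classes on $G/K$}\label{sec2}

Throughout, $m\in\R$, $\frac12\le\rho\le1$ and $0\le\delta\le1$. For $q\in C^\infty(M)$ we define $\triangle_q\F r=\F(qr)$. This {\em difference operator} has order $\ell\ge0$ if all derivatives of $q$ of order less than $\ell$ vanish at $o$. For trivial $K$ it is the operator attached in \cite{RTW} to $q(y^{-1})$, and we adopt the terminology of that paper.

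\begin{defn}
A finite family of functions $q_j\in C^\infty(M)$ vanishing at $o$ is {\em admissible} if their differentials span the complexified cotangent space at $o$. It is {\em strongly admissible} if, in addition, $o$ is their only common zero. We write $\triangle^\alpha=\triangle_{q^\alpha}$, where $q^\alpha=\prod_jq_j^{\alpha_j}$.
\end{defn}

Fix an open ball $B\subset\fp$ about $0$, of radius at most one, such that $Y\mapsto\exp(Y)o$ is a chart near $\overline B$. We identify $B$ with its image. Let $\chi\in C_c^\infty(B)$ be real, radial and equal to one near $0$. The {\em normal symbols} of a distribution and of an operator are
$$
 a_r(\eta)=\jp{r,\chi(Y)e^{i\eta\cdot Y}},\qquad a_A(x,\eta)=a_{r_x}(\eta),\qquad\eta\in\fp .
$$
We show in Section \ref{sec:charts} that, for $\delta\ge1-\rho$, an operator lies in $\Psi^m_{\rho,\delta}(M)$ if and only if its Schwartz kernel is smooth off the diagonal and $a_A$ satisfies \eqref{eq:S} on $G\times\fp$. For $\delta<1-\rho$ we take this property as the definition of $\Psi^m_{\rho,\delta}(M)$.

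To define the new norm, consider for $\eta\in\fp$ the non-negative matrix
$$
 L_\eta=\sum_{j=1}^{n'}(D_j-\eta_j)^2=\lambda_\xi^2+|\eta|^2-2D_\eta\qquad\text{on }V_\xi .
$$
Let $\Pi_{\eta,t}$ be its spectral projection for $[0,t^2]$. Its range is a sum of weight spaces for any maximal torus whose Lie algebra contains $\eta$. Let $\mu(\eta,t)$ be the Haar measure of $\{k\in K:|k\eta-\eta|\le t\}$.

\begin{defn}
For a linear map $T$ with values in $V_\xi$ we put
$$
 \|T\|_K=\sup\big\{\mu(\eta,t)^{-1/2}\|\Pi_{\eta,t}T\|_{op}:\ \eta\in\fp,\ t\ge\jp{\xi}^{1/2}\big\}.
$$
\end{defn}

As in Carleson's condition for measures, the mass in a ball is compared with the portion of an orbit lying in that ball. Taking $t$ large gives $\|T\|_{op}\le\|T\|_K$, with equality if $K$ is trivial. As in \cite{RTW}, $\mathscr S^m_{\rho,\delta}(G)$ denotes the class of square symbols that satisfy condition (D) below on the group $G=G/\{e\}$.

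\begin{thm}\label{thm:main}
For a continuous linear operator $A$ on $C^\infty(M)$ the following are equivalent.
\begin{enumerate}
\item[(A)] $A\in\Psi^m_{\rho,\delta}(M)$.
\item[(B)] For every difference operator $\triangle_q$ of order $\ell$ and every $\beta$,
$$
 \|\triangle_q\partial_x^\beta\sigma_A(x,\xi)\|_K\le C_{q\beta}\jp{\xi}^{m-\rho\ell+\delta|\beta|}.
$$
\item[(C)] The Schwartz kernel of $A$ is smooth off the diagonal, and for one (equivalently, every) admissible family and all $\alpha,\beta$,
\begin{equation}\label{eq:D}
 \|\triangle^\alpha\partial_x^\beta\sigma_A(x,\xi)\|_K\le C_{\alpha\beta}\jp{\xi}^{m-\rho|\alpha|+\delta|\beta|}.
\end{equation}
\item[(D)] The estimates \eqref{eq:D} hold for one (equivalently, every) strongly admissible family.
\item[(E)] $\sigma_A(x,\xi)=\widetilde\sigma(x,\xi)P_\xi$ for some $\widetilde\sigma\in\mathscr S^m_{\rho,\delta}(G)$.
\end{enumerate}
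\end{thm}

The operator norm, in contrast, sees only quadratic means over isotropy orbits. For a function $b$ on $\fp$, let $[b]_p(\eta)$ be the $L^p(K)$-norm of $k\mapsto b(k\eta)$.

\begin{thm}\label{thm:op}
With $\|\cdot\|_{op}$ in place of $\|\cdot\|_K$, conditions {\rm(B), (C), (D)} are still equivalent. They hold if and only if the Schwartz kernel of $A$ is smooth off the diagonal and, for all $\alpha,\beta$,
\begin{equation}\label{eq:A2}
 [\partial_\eta^\alpha\partial_x^\beta a_A(x,\cdot)]_2(\eta)\le C_{\alpha\beta}\jp{\eta}^{m-\rho|\alpha|+\delta|\beta|}.
\end{equation}
The class $\Psi^{m,op}_{\rho,\delta}(M)$ of these operators satisfies
\begin{equation}\label{eq:loss}
 \Psi^m_{\rho,\delta}(M)\subset\Psi^{m,op}_{\rho,\delta}(M)\subset\Psi^{m+s}_{\rho,\delta}(M),
 \qquad s=\frac\kappa2\min\{\delta,1-\rho\},
\end{equation}
and it contains an operator which lies in no $\Psi^{m'}_{\rho,\delta}(M)$ with $m'<m+s$.
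\end{thm}

\begin{cor}\label{cor}
The operator norm estimates characterise $\Psi^m_{\rho,\delta}(G/K)$ if and only if $\rho=1$, $\delta=0$ or $\kappa=0$. In all other cases there is no family of norms $|\cdot|_\xi$, invariant under left multiplication by unitary matrices, for which {\rm(D)} is equivalent to {\rm(A)} for all $m$.
\end{cor}

\begin{proof}
The first assertion is immediate. If such norms existed, the identity operator would give $|P_\xi|_\xi\le C$. Every contraction of $V_\xi$ is the mean of two unitary matrices, so $|T|_\xi\le C\|T\|_{op}$ whenever $T=TP_\xi$. All of $\Psi^{m,op}_{\rho,\delta}(M)$ would then satisfy (D) in these norms, which forces $s=0$.
\end{proof}

\begin{ex}
On $\mathbb S^n={\rm SO}(n+1)/{\rm SO}(n)$, $n\ge2$, only the spherical harmonics contribute, and the symbol in degree $l$ is a single vector. For an orthonormal basis $Y_{lj}$, $1\le j\le d_l$, of these harmonics,
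$$
 \|\sigma_A(x,l)\|_{op}^2=d_l^{-1}\sum_j|AY_{lj}(xo)|^2 .
$$
The coordinates of $y-o\in\R^{n+1}$ form a strongly admissible family whose differences involve only neighbouring degrees. Thus $\Psi^m_{1,0}(\mathbb S^n)$ is characterised by the Euclidean lengths of the vectors $\triangle^\alpha\partial_x^\beta\sigma_A(x,l)$. Since $\kappa=n-1$, the same test loses exactly $(n-1)/4$ derivatives in type $(\frac12,\frac12)$. The weight which restores them is $\mu(\eta,t)\asymp\min\{1,t/|\eta|\}^{n-1}$.
\end{ex}

\begin{ex}
If $K$ is finite, then $\kappa=0$. For a symmetric pair, $\kappa$ is the dimension of $M$ minus its rank. The loss therefore depends on the presentation of $M$. For $\delta\ge1-\rho$ it is $0$ on $\mathbb S^3={\rm SU}(2)$ and $1-\rho$ on $\mathbb S^3={\rm SO}(4)/{\rm SO}(3)$.
\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

We treat both norms at once, writing $\|\cdot\|_{(2)}=\|\cdot\|_{op}$ and $\|\cdot\|_{(\infty)}=\|\cdot\|_K$. The main step concerns a single distribution.

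\begin{prop}\label{prop}
Let $p\in\{2,\infty\}$ and $r\in\mathcal D'(M)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $r$ is smooth off $o$, and $[\partial^\alpha a_r]_p(\eta)\le C_\alpha\jp{\eta}^{m-\rho|\alpha|}$ for all $\alpha$.
\item[(b)] $\|\triangle_q\F r(\xi)\|_{(p)}\le C_q\jp{\xi}^{m-\rho\ell}$ for all $\ell$ and all $\triangle_q$ of order $\ell$.
\item[(c)] $r$ is smooth off $o$, and $\|\triangle^\alpha\F r(\xi)\|_{(p)}\le C_\alpha\jp{\xi}^{m-\rho|\alpha|}$ for a given admissible family and all $\alpha$.
\item[(d)] The estimates in {\rm(c)} hold for a given strongly admissible family.
\end{enumerate}
A set of distributions satisfying one condition uniformly satisfies all of them uniformly. Here uniform smoothness means boundedness in $C^\infty(M\setminus\{o\})$.
\end{prop}

Apply this to the sets $\{\partial_x^\beta r_x:x\in G\}$, with $m+\delta|\beta|$ in place of $m$. For $p=\infty$ we obtain the equivalence of (A)--(D), and for $p=2$ the equivalences in Theorem \ref{thm:op}. In the proof, implicit constants depend on $r$ only through the constants in the hypothesis, which gives the uniformity. They never depend on $\xi$, $\eta$, $t$, $h$ or on the vectors involved. Inner products are linear in the first argument.

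\subsection{Orbits and a dilation}

\begin{lem}\label{lem:orbit}
Let $\eta\in\fp$, $t>0$ and $T\ge1$. For every $\zeta\in\fg$ the set $\{k:|k\eta-\zeta|\le Tt\}$ has measure at most $(3T)^n\mu(\eta,t)$. The same bound holds for $\nu\{\zeta:|\zeta-\eta|\le Tt\}$ if $\nu$ is a $K$-invariant probability measure on $\fg$. In particular,
$$
 \mu(\eta,Tt)\le(3T)^n\mu(\eta,t),\qquad \mu(\eta,t)\gtrsim(1+|\eta|/t)^{-n}.
$$
\end{lem}

\begin{proof}
Among the points of $K\eta$ within distance $Tt$ of $\zeta$, choose a maximal set with mutual distances greater than $t$. It lies in a ball of radius $Tt$ in $\fp$, so it has at most $(2T+1)^n$ elements $k_i\eta$. The sets $\{k:|k\eta-k_i\eta|\le t\}$ have measure $\mu(\eta,t)$ and cover the set in question. Integration with respect to $\nu$ gives the second assertion, and $\zeta=\eta$ gives the last two.
\end{proof}

Fix a real radial $\phi\in C_c^\infty(\fg)$, supported in the unit ball, with $\|\phi\|_{L^2}=1$. For $0<h\le1$ let $\phi_h=h^{-n'/2}\phi(\cdot/h)$. For a unitary representation $\pi$ define the isometry
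$$
 J:V_\pi\to\mathcal H=L^2(\fg,V_\pi),\qquad Ju(Z)=\phi_h(Z)\pi(\exp Z)u .
$$
The operators $N_j=-i\partial_{Z_j}$ on $\mathcal H$ commute. For a unit vector $u$ let $\nu_u$ be their joint spectral measure in the state $Ju$, so that $\|b(N)Ju\|^2=\int_\fg|b|^2\dd\nu_u$. If $u$ is $K$-fixed, then $Ju(kZ)=\pi(k)Ju(Z)$, and therefore {\em $\nu_u$ is $K$-invariant}. The next lemma shows that these measures detect every large orbit.

\begin{lem}\label{lem:exist}
There are constants $\varepsilon\in(0,1]$ and $L,C_0\ge1$ with the following property. For every sufficiently large $\eta\in\fp$, with $h=\varepsilon|\eta|^{-1/2}$, there are $[\xi]\in\Gh$ and a unit vector $u\in V_\xi^K$ such that
$$
 |\eta|/C_0\le\jp{\xi}\le h^{-2},\qquad \nu_u(\Omega)\ge\tfrac34,\qquad
 \Omega=\{\zeta\in\fg:\dist(\zeta,K\eta)\le L/h\}.
$$
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\varepsilon$ or $L$, although the threshold for $|\eta|$ does. Choose a non-zero real radial $\chi_0\in C_c^\infty(\fp)$, supported in the unit ball, with $\widehat\chi_0\ge0$. The function
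$$
 U(Y)=\chi_0(Y/h)\int_Ke^{-ik\eta\cdot Y}\dd k
$$
on $M$ is $K$-invariant, and
$$
 \check U(\zeta):=\int U(Y)e^{i\zeta\cdot Y}\dd Y=h^n\int_K\widehat\chi_0(h(\zeta-k\eta))\dd k .
$$
Lemma \ref{lem:orbit} gives $0\le\check U\lesssim h^n\mu(\eta,1/h)$, and directly $\int\dist(\zeta,K\eta)^2\check U\dd\zeta\lesssim h^{-2}$. Since $\widehat\chi_0*\widehat\chi_0$ is non-negative and positive at zero, the same lemma gives
$$
 \int\check U^2\dd\zeta=h^n\iint(\widehat\chi_0*\widehat\chi_0)(h(k\eta-k'\eta))\dd k\dd k'\gtrsim h^n\mu(\eta,1/h).
$$
After normalising $U$ in $L^2(M)$ we thus have, for large $\eta$ and some $C_1\ge1$,
\begin{equation}\label{eq:U}
 \int\dist(\zeta,K\eta)^2\,\check U^2\dd\zeta\lesssim h^{-2},\qquad\|\nabla U\|_{L^2(M)}\le C_1|\eta| .
\end{equation}

Let $\pi$ be the left regular representation on $L^2(M)$. For $|Z|\le h$ the function $\pi(\exp Z)U$ is supported in $|Y|\le2h$. There it equals $U(Y-Z_\fp+E_Z(Y))$, where $|E_Z|\lesssim h^2$ and $|\nabla E_Z|\lesssim h$ by Taylor's formula. Hence it differs from $U(\cdot-Z_\fp)$ by $O(h^2\|\nabla U\|_{L^2})=O(\varepsilon^2)$ in $L^2$. So $JU$ is within $O(\varepsilon^2)$ of $\phi_h(Z)U(Y-Z_\fp)$.

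Use Lebesgue measure in $Y$, which is comparable on $B$ with that of $M$. By Plancherel's theorem, the spectral measure of $N$ for the last function is then a constant multiple of the convolution of $|\widehat\phi_h|^2\dd\zeta$ on $\fg$ with $\check U^2\dd\zeta$ on $\fp$. Now \eqref{eq:U} and Chebyshev's inequality give $\nu_U(\fg\setminus\Omega)^{1/2}\lesssim\varepsilon^2+L^{-1}$. Fix $\varepsilon$ and $L$ so that $\nu_U(\fg\setminus\Omega)\le\frac18$ and $2C_1\varepsilon^2\le1$.

Decompose $L^2(M)$ into orthogonal irreducible subspaces and accordingly write $U=\sum c_iu_i$ with unit vectors $u_i\in V_{\xi_i}^K$. Then $\sum|c_i|^2=1$, $\nu_U=\sum|c_i|^2\nu_{u_i}$ and $\sum|c_i|^2\lambda_{\xi_i}^2\le C_1^2|\eta|^2$. One of the pairs $(\xi,u)=(\xi_i,u_i)$ therefore satisfies
$$
 \nu_u(\fg\setminus\Omega)+\frac{\lambda_\xi^2}{8C_1^2|\eta|^2}\le\frac14 .
$$
In particular $\jp{\xi}\le2C_1|\eta|\le h^{-2}$. Finally,
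$$
 \tfrac34(|\eta|-L/h)^2\le\int|\zeta|^2\dd\nu_u=\|\nabla_ZJu\|^2\lesssim h^{-2}+\lambda_\xi^2,
$$
which gives $|\eta|\le C_0\jp{\xi}$ for large $\eta$.
\end{proof}

\subsection{Weighted estimates}
Fix $[\xi]\in\Gh$ and write $R=\jp{\xi}$. A {\em window} is a pair $(\eta,t)$ with $\eta\in\fp$, $t\ge R^{1/2}$ and $|\eta|\le C_0(R+t)$. We use finite $t$ when $p=\infty$, and $t=\infty$ when $p=2$. Put
$$
 \Lambda=I+t^{-2}L_\eta\ \text{ on }V_\xi,\qquad
 \Gamma=I+t^{-2}|N-\eta|^2\ \text{ on }\mathcal H,\qquad \mu=\mu(\eta,t),
$$
so that $\Lambda=I$, $\Gamma=I$ and $\mu=1$ for $p=2$. We have
\begin{equation}\label{eq:window}
 \|\Lambda^{-n}T\|_{op}\lesssim\mu^{1/2}\|T\|_{(p)},\qquad
 \|T\|_{(p)}\lesssim\sup_{\rm windows}\mu^{-1/2}\|\Lambda^{-n}T\|_{op}.
\end{equation}
The first inequality needs no bound on $|\eta|$. It follows from Lemma \ref{lem:orbit} and $\|\Lambda^{-n}T\|_{op}\lesssim\sum_{j\ge0}4^{-nj}\|\Pi_{\eta,2^jt}T\|_{op}$. For the second, note that $L_\eta\ge(|\eta|-\lambda_\xi)^2$, so only windows contribute to $\|T\|_K$. For every window Lemma \ref{lem:orbit} gives
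\begin{equation}\label{eq:crude}
 \mu\gtrsim R^{-n/2},\qquad\text{whence}\qquad\|T\|_{op}\le\|T\|_{(p)}\lesssim R^{n/4}\|T\|_{op}.
\end{equation}
Terms of size $O(R^{-\infty})$, such as the transforms of smooth distributions, can thus always be neglected.

\begin{lem}\label{lem:words}
Let $(\eta,t)$ be a window with $t<\infty$, and let $b_j=D_j-\eta_j$. Then $\|b_{j_1}\cdots b_{j_l}\Lambda^{-n}\|\lesssim t^l$ for $l\le2n$.
\end{lem}

\begin{proof}
Extend $b_Z=D_Z-\eta\cdot Z$ complex-linearly to $Z\in\fg_{\mathbb C}$. Then $\|b_Zv\|\le|Z|\,t\,\|\Lambda^{1/2}v\|$. The space $\fg_{\mathbb C}$ has an orthonormal basis of vectors with $[\eta,Z]=ic_ZZ$, where $c_Z$ is real and $|c_Z|\lesssim|\eta|\lesssim t^2$. For these $c_Z\,\eta\cdot Z=0$, so $[D_\eta,b_Z]=c_Zb_Z$ and $\Lambda b_Z=b_Z(\Lambda-2c_Zt^{-2})$. Thus $b_Z$ shifts the eigenvalues of $\Lambda\ge I$ by a bounded amount. It follows that $\|\Lambda^{j/2}b_Z\Lambda^{-(j+1)/2}\|\lesssim t$ for $0\le j<2n$. By linearity this holds for every unit vector $Z$, and we multiply these bounds.
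\end{proof}

For $Y\in B$ define the isometry $Q(Y):V_\xi\to\mathcal H$ by $Q(Y)=e^{iY\cdot N}J\xi(\exp(-Y))$. Then
\begin{equation}\label{eq:Q}
 e^{iY\cdot N}J=Q(Y)\xi(\exp Y),\qquad\xi(\exp Y)=Q(Y)^*e^{iY\cdot N}J .
\end{equation}
These two identities will give the two implications between (a) and (b). The point is that $Q$ is smooth at the scale $h$, while $\xi(\exp Y)$ oscillates at the scale $1/R$.

\begin{lem}\label{lem:Q}
Let $(\eta,t)$ be a window and $R^{1/2}\le1/h\le t$. For all $\gamma$ and $Y\in B$,
$$
 \|\Gamma^n\partial^\gamma Q(Y)\Lambda^{-n}\|+\|\Gamma^{-n}\partial^\gamma Q(Y)\Lambda^n\|
 \le C_\gamma h^{-|\gamma|}\jp{Y/h}^{|\gamma|+2n}.
$$
\end{lem}

\begin{proof}
We have $(Q(Y)v)(Z)=\phi_h(Y+Z)Sv$ with $S=\xi(\exp(Y+Z)\exp(-Y))$. There are smooth $\fg$-valued functions $U_j,U_j'$ of $(Y,Z)$, independent of $\xi$ and vanishing at $(0,0)$, such that
$$
 \partial_{Y_j}S=iSD_{U_j},\qquad\partial_{Z_j}S=iS(D_j+D_{U_j'}).
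$$
Put $H=h^{-1}\jp{Y/h}$. By an operation we mean one of $\partial_{Y_j}$, $\partial_{Z_j}$, $[D_j,\cdot\,]$. On the set $|Y+Z|\le h$ the matrices $D_{U_j}$ and $D_{U_j'}$ are $O(R(h+|Y|))=O(H)$. After $l'\ge1$ operations they are $O(R)=O(H^{1+l'})$.

Say that a smooth matrix function $E(Y,Z)$ supported in this set has degree $l$ if any $l'\ge0$ operations turn it into a matrix of norm $O(h^{-n'/2}H^{l+l'})$. The operator $Q_Ev=SEv$ then has norm $O(H^l)$. We have $Q=Q_E$ with $E=\phi_h(Y+Z)I$ of degree zero. Moreover,
$$
 \partial_{Y_j}Q_E=Q_{E'},\qquad(N_j-\eta_j)Q_E-Q_Eb_j=Q_{E''},
$$
where $E'=iD_{U_j}E+\partial_{Y_j}E$ and $E''=[D_j,E]+D_{U_j'}E-i\partial_{Z_j}E$ have degree $l+1$. Thus $\partial^\gamma Q=Q_E$ with $E$ of degree $|\gamma|$, which settles the case $t=\infty$.

For finite $t$, move the factors of $\Gamma^n$ through $Q_E$. This writes $\Gamma^nQ_E$ as a sum of terms $t^{-l-l'}Q_{E_1}b_{j_1}\cdots b_{j_l}$, with $l+l'\le2n$ and $E_1$ of degree $|\gamma|+l'$. Likewise $Q_E\Lambda^n$ is a sum of terms $t^{-l-l'}(N-\eta)^\alpha Q_{E_1}$ with $|\alpha|=l$. We conclude by Lemma \ref{lem:words}, the spectral theorem and the bound $H/t\le\jp{Y/h}$.
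\end{proof}

The second part of the next lemma is a form of Bernstein's argument for the absolute convergence of Fourier series.

\begin{lem}\label{lem:mult}
Suppose that $\|\F r(\xi')\|_{(p)}\le\jp{\xi'}^m$ for all $[\xi']\in\Gh$, and let $(\eta,t)$ be a window for $\xi$.
\begin{enumerate}
\item[(i)] If $[\tau]\in\Gh$ and $\lambda_\tau\le R/2$, then
$$
 \|(\Lambda^{-n}\otimes I)\F r(\xi\otimes\tau)\|_{op}\lesssim(1+\lambda_\tau/t)^{n/2}\mu^{1/2}R^m .
$$
\item[(ii)] Let $u\in V_\xi^K$ be a unit vector, $w\in C^\infty(M,V_\xi)$ and $l\ge|m|+n$. Uniformly for real $\omega$ with $1\le\omega\le t$,
$$
 |\jp{r,(\xi(\cdot)u,w)}|\lesssim
 \mu^{1/2}R^m\omega^{n/2}\|(1-\omega^{-2}\Lap)^n\Lambda^nw\|_{L^2}+R^{|m|+n-l}\|w\|_{H^l}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
The triangle inequality for $(\sum_j\|D_jv\|^2)^{1/2}$ shows that the irreducible components $\xi'$ of any $\xi\otimes\tau$ satisfy $|\lambda_{\xi'}-\lambda_\xi|\le\lambda_\tau$. In (i) we thus have $R/2\le\jp{\xi'}\le3R/2$. Put $t'=2(t+\lambda_\tau)$, and let $\Lambda'=I+t'^{-2}L_\eta$ in the representation $\xi\otimes\tau$. Applying \eqref{eq:window} to each component gives
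$$
 \|\Lambda'^{-n}\F r(\xi\otimes\tau)\|_{op}\lesssim\mu(\eta,t')^{1/2}R^m .
$$
The matrix $\Lambda'^n$ is a polynomial of degree $2n$ in the $t'^{-1}(b_j\otimes I+I\otimes D_j)$. Hence $\Lambda'^n(\Lambda^{-n}\otimes I)$ is bounded by Lemma \ref{lem:words}, and so is its adjoint. Lemma \ref{lem:orbit} now gives (i).

For (ii), let $e_j$ be an orthonormal basis of $V_\tau^K$ and put
$$
 w_{\tau j}=\sqrt{d_\tau}\int_Mw(y)\otimes\tau(y)e_j\dd y .
$$
The Peter--Weyl theorem gives $\sum_{\tau,j}\|w_{\tau j}\|^2=\|w\|_{L^2}^2$ and
$$
 \jp{r,(\xi(\cdot)u,w)}=\sum_{\tau,j}\sqrt{d_\tau}\,\big(\F r(\xi\otimes\tau)(u\otimes e_j),w_{\tau j}\big).
$$
For $\lambda_\tau\le R/2$ use (i), the Cauchy--Schwarz inequality and the bound $\sum_\tau d_\tau k_\tau(1+\lambda_\tau/\omega)^{-3n}\lesssim\omega^n$, which follows from \eqref{eq:weyl}. This gives the first term. For $\lambda_\tau>R/2$ we have $\|\F r(\xi\otimes\tau)\|_{op}\lesssim\jp{\tau}^{|m|}$, and the Cauchy--Schwarz inequality with \eqref{eq:weyl} gives the second.
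\end{proof}

\subsection{$(b)\Longleftrightarrow(c)\Longleftrightarrow(d)$}
Let $g\in C^\infty(M)$. Apply Lemma \ref{lem:mult}(ii) with $\omega=1$, $l$ large and $w=\bar g\Lambda^{-n}v$, where $v$ is a unit vector. By \eqref{eq:window} and \eqref{eq:crude},
\begin{equation}\label{eq:module}
 \sup_\xi\jp{\xi}^{-m}\|\F(gr)(\xi)\|_{(p)}\le C_g\sup_\xi\jp{\xi}^{-m}\|\F r(\xi)\|_{(p)},
\end{equation}
where $C_g$ is controlled by finitely many derivatives of $g$.

An admissible family can be written near $o$ as $q_j=\sum_ic_{ji}(Y)Y_i$, with a smooth matrix of rank $n$. So each $Y_i$ is locally a smooth combination of the $q_j$. If $\triangle_q$ has order $\ell$, Taylor's formula then gives
$$
 q=\sum_{|\alpha|=\ell}g_\alpha q^\alpha+q',
$$
with smooth $g_\alpha$ and with $q'=0$ near $o$. Under (c) the distribution $q'r$ is smooth. Under (d) we absorb $q'$ into the sum by multiplying and dividing it by $(\sum_j\bar q_jq_j)^\ell$. In both cases \eqref{eq:module} yields (b).

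Conversely, (b) contains the estimates in (c) and (d). Let $q_0\in C^\infty(M)$ be positive off $o$ and equal to $|Y|^2$ on $B$, and put $r^{(j)}=q_0^jr$. Since $2\rho\ge1$, (b) and \eqref{eq:weyl} give
\begin{equation}\label{eq:rj}
 \|\F r^{(j)}(\xi)\|_{(p)}\lesssim\jp{\xi}^{m-j},\qquad\|r^{(j)}\|_{H^{j-m-n}}\lesssim1 .
\end{equation}
Hence $r$ is smooth off $o$.

\subsection{$(a)\implies(b)$}\label{sec:ab}
Let $\triangle_q$ have order $\ell$, put $m'=m-\rho\ell$, and let $u\in V_\xi^K$ be a unit vector. The distribution $q(1-\chi^2)r$ is smooth, and $q\chi=\sum_{|\gamma|=\ell}(iY)^\gamma g_\gamma$ with $g_\gamma\in C_c^\infty(B)$. Up to a negligible term, $\F(qr)(\xi)u$ is therefore a sum of vectors
\begin{equation}\label{eq:pair}
 (2\pi)^{-n}\int_\fp c(\zeta)\widehat F(\zeta)\dd\zeta,\qquad
 c=\partial^\gamma a_r,\quad F(Y)=g(Y)\xi(\exp Y)u,\quad g=g_\gamma .
\end{equation}

For a suitable $C$ we have $\|\widehat F(\zeta)\|=O((R+|\zeta|)^{-\infty})$ outside $R/C\le|\zeta|\le CR$. This is clear for bounded $R$. For large $R$, write
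$$
 e^{i\zeta\cdot Y}(\Lap^t+\lambda_\xi^2)e^{-i\zeta\cdot Y}=p_0+T,\qquad p_0=\lambda_\xi^2-|\zeta|_Y^2,
$$
where $|\cdot|_Y$ is the metric on covectors and $T$ is a differential operator with coefficients $O(\jp{\zeta})$ in $C^\infty$. In the region considered, $|p_0|\asymp(R+|\zeta|)^2$. Since $\Lap+\lambda_\xi^2$ annihilates $\xi(\cdot)u$, we may replace $g$ by $-T(g/p_0)$ in $\widehat F(\zeta)$. Each such step gains a factor $(R+|\zeta|)^{-1}$.

The integrals of $|c|$ over balls about the origin grow polynomially by (a). We may thus replace $c$ in \eqref{eq:pair} by $c_R=\psi(|\zeta|/R)c$, where $\psi\in C_c^\infty(0,\infty)$ equals one on $[1/C,C]$. Call the resulting vector $v$. Since $\rho\ge\frac12$, the function $b=(1-R\Delta_\zeta)^{3n}c_R$ satisfies $\sup_\zeta[b]_p(\zeta)\lesssim R^{m'}$.

Fix a window, take $h=R^{-1/2}$, and put
$$
 W(Y)=g(Y)\jp{Y/h}^{-6n}\big(\Gamma^nQ(Y)\Lambda^{-n}\big)^* .
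$$
Lemma \ref{lem:Q} gives $\|\partial^\alpha W\|\lesssim h^{-|\alpha|}\jp{Y/h}^{-n-1}$ for $|\alpha|\le n+1$. Hence
$$
 W(Y)=\int_\fp e^{i\theta\cdot Y}\widetilde W(\theta)\dd\theta,\qquad
 \|\widetilde W(\theta)\|\lesssim h^n\jp{h\theta}^{-n-1}.
$$
By \eqref{eq:Q} we have $\Lambda^{-n}F(Y)=\jp{Y/h}^{6n}W(Y)e^{iY\cdot N}\Gamma^{-n}Ju$. Fourier inversion gives
$$
 \Lambda^{-n}v=\int_\fp\widetilde W(\theta)\,b(N_\fp+\theta)\,\Gamma^{-n}Ju\dd\theta ,
$$
and by the Cauchy--Schwarz inequality
$$
 \|\Lambda^{-n}v\|^2\lesssim\iint\frac{|b(\zeta_\fp+\theta)|^2}{(1+t^{-2}|\zeta-\eta|^2)^{2n}}\,
 h^n\jp{h\theta}^{-n-1}\dd\theta\dd\nu_u(\zeta).
$$
If $p=\infty$, we bound $b$ by its supremum and apply Lemma \ref{lem:orbit} to $\nu_u$ on dyadic balls about $\eta$. If $p=2$, the denominator is one, and the right-hand side is the integral of $|b|^2$ against a $K$-invariant measure of bounded mass. In both cases $\|\Lambda^{-n}v\|^2\lesssim\mu R^{2m'}$. By \eqref{eq:window} this proves (b).

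\subsection{$(b)\implies(a)$}
Smoothness off $o$ and the estimates for bounded $\eta$ follow from \eqref{eq:rj}. For large $\eta$ take $h,\xi,u$ from Lemma \ref{lem:exist}, so that $R=\jp{\xi}\asymp|\eta|\asymp h^{-2}$. We use the window $(\eta,t)$ with $t=1/h$ if $p=\infty$, and $t=\infty$ if $p=2$.

Let $\chi_R(Y)=\chi(R^{1/4}Y)$ and $a^\flat(\zeta)=\jp{r,\chi_Re^{i\zeta\cdot Y}}$. Then
$$
 a_r(\zeta)-a^\flat(\zeta)=\jp{r^{(j)},|Y|^{-2j}(\chi-\chi_R)e^{i\zeta\cdot Y}}.
$$
For large $j$, \eqref{eq:rj} allows $l=\lfloor j-m-n\rfloor$ integrations by parts. For $|\zeta|\asymp R$ they bound this by $CR^{-l+(2j+l)/4}$. As $j$ is arbitrary,
\begin{equation}\label{eq:flat}
 a_r(\zeta)-a^\flat(\zeta)=O(R^{-\infty}),\qquad|\zeta|\asymp R .
\end{equation}

Let $\theta\in\fp$ with $|\theta|\le(L+2)/h$, let $f\in\mathcal H$ be a unit vector, and put
$$
 w(Y)=\chi_R(Y)e^{-i\theta\cdot Y}\jp{Y/h}^{-6n}Q(Y)^*\Gamma^{-n}f .
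$$
The first identity in \eqref{eq:Q} gives
$$
 \big(\Gamma^{-n}a^\flat(N_\fp+\theta)Ju,f\big)
 =\sum_{j=0}^{3n}\binom{3n}{j}h^{-2j}\jp{r^{(j)},(\xi(\cdot)u,w)} .
$$
By Lemma \ref{lem:Q}, $\|\partial^\gamma\Lambda^nw\|\lesssim h^{-|\gamma|}\jp{Y/h}^{|\gamma|-4n}$ for all $\gamma$. Also $\jp{Y/h}\lesssim R^{1/4}$ on the support of $w$. Consequently
$$
 \|(1-h^2\Lap)^n\Lambda^nw\|_{L^2}\lesssim h^{n/2},\qquad\|w\|_{H^l}\lesssim R^{3l/4}\quad(l\in\mathbb N).
$$
Apply Lemma \ref{lem:mult}(ii) to $r^{(j)}$, with $\omega=1/h$ and $l$ large. By \eqref{eq:rj} and \eqref{eq:crude}, each summand is $O(h^{-2j}\mu^{1/2}R^{m-j})=O(\mu^{1/2}R^m)$. Taking the supremum over $f$, we obtain
\begin{equation}\label{eq:key}
 \int_\fg\frac{|a^\flat(\zeta_\fp+\theta)|^2}{(1+t^{-2}|\zeta-\eta|^2)^{2n}}\dd\nu_u(\zeta)\lesssim\mu R^{2m}.
\end{equation}

Write $I_c(\zeta)=h^n\int_{|\theta|\le c/h}|a^\flat(\zeta+\theta)|^2\dd\theta$, and integrate \eqref{eq:key} in $\theta$. The measure $\nu_u$ is $K$-invariant and $\nu_u(\Omega)\ge\frac34$. So there is $\zeta\in\Omega$ with
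$$
 \int_K\frac{I_{L+2}(k\zeta_\fp)}{(1+t^{-2}|k\zeta-\eta|^2)^{2n}}\dd k\lesssim\mu R^{2m},
$$
and after moving $\zeta$ along its orbit we may assume $|\zeta-\eta|\le L/h$. If $|k\eta-\eta|\le t$, then the denominator is bounded and $I_{L+2}(k\zeta_\fp)\ge I_2(k\eta)$. Therefore
$$
 \frac1{\mu(\eta,t)}\int_{|k\eta-\eta|\le t}I_2(k\eta)\dd k\lesssim R^{2m}.
$$
For $p=2$ this gives $\int_KI_1(k\eta)\dd k\lesssim R^{2m}$. For $p=\infty$ we have $I_2(k\eta)\ge I_1(\eta)$ on the domain of integration, so $I_1(\eta)\lesssim R^{2m}$. By \eqref{eq:flat}, both conclusions hold with $a_r$ in place of $a^\flat$.

Finally, $\partial^\gamma a_r=a_{qr}$ if $q=(iY)^\gamma$ on $B$, and $qr$ satisfies (b) with order $m-\rho|\gamma|$. The bounds just proved therefore apply to every derivative of $a_r$, with the corresponding order. Insert them in the scaled Sobolev inequality
$$
 |\partial^\alpha a_r(\eta)|^2\lesssim\sum_{|\gamma|\le n}h^{n-2|\gamma|}
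 \int_{|\theta|\le1/h}|\partial^{\alpha+\gamma}a_r(\eta+\theta)|^2\dd\theta ,
$$
averaged over the orbit of $\eta$ if $p=2$. Since $h^{-1}R^{-\rho}\lesssim1$, we obtain (a). This proves Proposition \ref{prop}.

\subsection{Local charts and $(A)\Longleftrightarrow(E)$}\label{sec:charts}
The following lemma is classical for $1-\rho\le\delta<\rho$. We include a proof that covers our range. Symbol estimates are meant locally uniformly in $x$.

\begin{lem}\label{lem:chart}
Let $v_x$ be a smooth family of distributions on $\R^n$, supported in a fixed compact set, such that $\jp{v_x,e^{i\eta\cdot Y}}$ satisfies \eqref{eq:S}. Let $\Phi_x$ be a smooth family of diffeomorphisms from a neighbourhood $O$ of $0$ into $\R^n$ with $\Phi_x(0)=0$. Let $g_x$ be a smooth family of test functions supported in a fixed compact subset of $O$. If $\delta\ge1-\rho$, or if $\Phi_x$ does not depend on $x$, then $\jp{v_x,g_xe^{i\eta\cdot\Phi_x}}$ satisfies \eqref{eq:S}.
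\end{lem}

\begin{proof}
The map $\Phi_x$ and its $x$-derivatives vanish at $Y=0$. Applying $\partial_\eta^\alpha\partial_x^\beta$ therefore gives a sum of terms
$$
 \eta^{\gamma'}\jp{Y^\gamma\partial_x^{\beta'}v_x,\,g\,e^{i\eta\cdot\Phi_x}},\qquad
 |\gamma|=|\alpha|+|\gamma'|,\quad|\gamma'|+|\beta'|\le|\beta|,
$$
with new test functions $g$, and with $\gamma'=0$ if $\Phi_x$ does not depend on $x$. Let $c$ be the Fourier transform of $Y^\gamma\partial_x^{\beta'}v_x$, a symbol of order $m'=m-\rho|\gamma|+\delta|\beta'|$. Since $m'+|\gamma'|\le m-\rho|\alpha|+\delta|\beta|$, it suffices to bound the pairing by $CR^{m'}$ for $R=|\eta|\ge1$.

By non-stationary phase we may replace $c$ by $c_R$, as in Section \ref{sec:ab}. With $h=R^{-1/2}$ write
$$
 g\,e^{i\eta\cdot\Phi_x(Y)}=\jp{Y/h}^{6n}W(Y)e^{i\eta\cdot\Phi_x'(0)Y}.
$$
Because $\Phi_x(Y)-\Phi_x'(0)Y$ vanishes to second order, $|\partial^\gamma W|\lesssim h^{-|\gamma|}\jp{Y/h}^{|\gamma|-6n}$ for all $\gamma$. So $\widehat W$ is bounded in $L^1$, and the pairing is at most $C\sup|(1-R\Delta)^{3n}c_R|\lesssim R^{m'}$.
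\end{proof}

Suppose that the Schwartz kernel of $A$ is smooth off the diagonal, and let $\Theta$ be a chart. Modulo symbols of order $-\infty$, the symbol of a localisation of $A$ at the point $\Theta(xo)$ has the form $\jp{\chi r_x,g_xe^{i\eta\cdot\Phi_x}}$, where
$$
 \Phi_x(Y)=\Theta(x\exp(Y)o)-\Theta(xo).
$$
For $\delta\ge1-\rho$, Lemma \ref{lem:chart} applied to $\Phi_x$ and to $\Phi_x^{-1}$ shows that the local symbols satisfy \eqref{eq:S} exactly when $a_A$ does. This is the fact announced in Section \ref{sec2}.

For (E), write $\widetilde\sigma(x,\cdot)=\F\widetilde r_x$ with $\widetilde r_x\in\mathcal D'(G)$. The equation $\widetilde\sigma P_\xi=\sigma_A$ says that $r_x$ is the push-forward of $\widetilde r_x$ to $M$. Use the chart $(Y,X)\mapsto\exp Y\exp X$, $(Y,X)\in\fp\times\fk$, and let $\widetilde a(x,\eta,\zeta)$ be the Fourier transform in this chart of $\widetilde r_x$ cut off near $e$. Apply Proposition \ref{prop} for trivial $K$, and Lemma \ref{lem:chart} with a change of variables independent of $x$. They show that $\widetilde\sigma\in\mathscr S^m_{\rho,\delta}(G)$ if and only if $\widetilde r_x(y)$ is smooth in $(x,y)$ for $y\ne e$ and $\widetilde a$ satisfies \eqref{eq:S}. In that case $r_x(y)$ is smooth for $y\neq o$, and $a_A(x,\eta)=\widetilde a(x,\eta,0)$ modulo order $-\infty$. Thus (E) implies (A).

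Conversely, assume (A), and take $\psi\in C_c^\infty(\fk)$ with $\psi(0)=1$. The symbol $a_A(x,\eta)\psi(\zeta/\jp{\eta})$ satisfies \eqref{eq:S} in $(\eta,\zeta)$. Its inverse Fourier transform, cut off near $e$, has a push-forward which differs from $r_x$ by a smooth function on $G\times M$. Adding the pull-back of this function gives the required $\widetilde r_x$. The proof of Theorem \ref{thm:main} is complete.

\section{The loss of derivatives for the operator norm}\label{sec4}

We now finish the proof of Theorem \ref{thm:op}. The description \eqref{eq:A2} has been established, and it implies the first inclusion in \eqref{eq:loss}. Put $\vartheta=\min\{\delta,1-\rho\}$, so that $s=\kappa\vartheta/2$. From the definition of $r_x$ we have
\begin{equation}\label{eq:equiv}
 a_A(xk,\eta)=a_A(x,k\eta),\qquad k\in K .
\end{equation}

\subsection{The upper bound}
Assume \eqref{eq:A2}, and let $b=\partial_\eta^\alpha\partial_x^\beta a_A$ and $m'=m-\rho|\alpha|+\delta|\beta|$. For $X\in\fk$ let $\mathcal R_X=[X,\eta]\cdot\nabla_\eta$, and let $\mathcal R^l$ denote any product of $l$ such fields with $|X|\le1$. Then
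\begin{equation}\label{eq:rot}
 [\mathcal R^lb]_2(\eta)\lesssim\jp{\eta}^{m'+\vartheta l}.
\end{equation}
Indeed, expanding $\mathcal R^l$ gives this bound with $1-\rho$ in place of $\vartheta$. On the other hand, \eqref{eq:equiv} gives $\mathcal R_Xa_A=Xa_A$, where $X$ acts in $x$, and $[\mathcal R_X,\partial_\eta^\alpha]$ is a combination of $\eta$-derivatives of order $|\alpha|$ with constant coefficients. By induction this gives the bound with $\delta$ in place of $\vartheta$.

Fix $\eta$ and split $\fk=\mathfrak m\oplus\fk_\eta$ orthogonally, where $\fk_\eta$ is the Lie algebra of the stabiliser of $\eta$. Then $\dim\mathfrak m\le\kappa$. The map $(X,X')\mapsto\exp X\exp X'$ from $\mathfrak m\times\fk_\eta$ to $K$ has the identity as its differential at zero, and its derivatives are bounded independently of the splitting. So, with constants independent of $\eta$,
$$
 \int_{X\in\mathfrak m,\ |X|\le c}F(\exp(X)\eta)\dd X\lesssim\int_KF(k\eta)\dd k\qquad\text{for }F\ge0 .
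$$
The derivatives of order $l$ of $X\mapsto b(\exp(X)\eta)$ are bounded by a sum of terms $C|\mathcal R^{l'}b|(\exp(X)\eta)$ with $l'\le l$. Sobolev's inequality on the ball of radius $\epsilon=c\jp{\eta}^{-\vartheta}$ in $\mathfrak m$, together with \eqref{eq:rot}, gives
$$
 |b(\eta)|^2\lesssim\epsilon^{-\dim\mathfrak m}\sum_{l\le\kappa}\epsilon^{2l}\jp{\eta}^{2m'+2\vartheta l}
 \lesssim\jp{\eta}^{2m'+\kappa\vartheta}.
$$
Hence $A\in\Psi^{m+s}_{\rho,\delta}(M)$.

\subsection{Sharpness}\label{sec:sharp}
Choose a unit vector $\eta_0\in\fp$ with $\dim K\eta_0=\kappa$. Its orbit is a compact submanifold, so $\mu(\eta_0,t)\lesssim t^\kappa$. Let $\psi\in C_c^\infty(\fp)$ be supported in $|\eta|\le\frac12$, with $\psi(0)=1$. Put $R_j=4^j$ and
$$
 b(\eta)=\sum_{j\ge1}R_j^{m+s}\,\psi\big(R_j^{\vartheta-1}(\eta-R_j\eta_0)\big).
$$
The terms are supported in disjoint spherical shells. By Lemma \ref{lem:orbit}, the invariant probability measure on any orbit gives the support of the $j$th term mass at most
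$$
 C\mu(R_j\eta_0,R_j^{1-\vartheta})=C\mu(\eta_0,R_j^{-\vartheta})\lesssim R_j^{-2s}.
$$
Hence $[\partial^\alpha b]_2(\eta)\lesssim\jp{\eta}^{m-(1-\vartheta)|\alpha|}$.

Define $a(\exp(Y)k,\eta)=\chi(Y)b(k\eta)$ for $Y\in B$ and $k\in K$, and $a(x,\eta)=0$ for all other $x\in G$. This smooth function satisfies \eqref{eq:equiv}, and the chain rule gives
$$
 [\partial_\eta^\alpha\partial_x^\beta a]_2(\eta)\lesssim\jp{\eta}^{m-(1-\vartheta)|\alpha|+\vartheta|\beta|}.
$$
Since $1-\vartheta\ge\rho$ and $\vartheta\le\delta$, it satisfies \eqref{eq:A2}. By \eqref{eq:equiv}, the formula
$$
 Af(xo)=(2\pi)^{-n}\int_\fp\int_\fp e^{-i\eta\cdot Y}a(x,\eta)\chi(Y)f(x\exp(Y)o)\dd Y\dd\eta
$$
defines an operator on $M$. The inverse Fourier transform of $a$ is smooth and rapidly decreasing away from $Y=0$, with all derivatives. So the Schwartz kernel of $A$ is smooth off the diagonal, and $a_A-a$ has order $-\infty$. Thus $A\in\Psi^{m,op}_{\rho,\delta}(M)$, whereas
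$$
 a_A(e,R_j\eta_0)=R_j^{m+s}+O(R_j^{-\infty}).
$$
This proves Theorem \ref{thm:op}.

\section{Homogeneous vector bundles}\label{sec5}

Let $E_0,F_0$ be non-zero finite-dimensional unitary $K$-modules, and let $E,F$ be the associated bundles over $M$. Sections of $E$ are maps $f:G\to E_0$ with $f(xk)=k^{-1}f(x)$. If $u\in(V_\xi\otimes E_0)^K$ and $\xi$ acts on the first factor, then $\xi(\cdot)u$ is a $V_\xi$-valued section. For a continuous linear operator $A:C^\infty(M,E)\to C^\infty(M,F)$ put $\jp{r_x,f}=A(f(x^{-1}\,\cdot))(x)$ and
$$
 \sigma_A(x,\xi)=\F r_x(\xi):(V_\xi\otimes E_0)^K\to V_\xi\otimes F_0,\qquad u\mapsto\jp{r_x,\xi(\cdot)u}.
$$
As before, $\triangle_q$ multiplies $r_x$ by $q$. In the norm $\|\cdot\|_K$ the projection $\Pi_{\eta,t}$ acts on the first factor.

\begin{thm}
Let $\frac12\le\rho\le1$ and $1-\rho\le\delta\le1$. Each of {\rm(B), (C), (D)} characterises H\"ormander's class $\Psi^m_{\rho,\delta}(M;E,F)$. With the operator norm these conditions define one class, which lies between $\Psi^m_{\rho,\delta}(M;E,F)$ and $\Psi^{m+\kappa(1-\rho)/2}_{\rho,\delta}(M;E,F)$, and the latter order cannot be lowered.
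\end{thm}

\begin{proof}
By Frobenius reciprocity, $E_0$ is a $K$-submodule of a finite-dimensional unitary representation $\tau$ of $G$. Let ${\rm pr}:V_\tau\to E_0$ be the orthogonal projection, let $w_i$ be an orthonormal basis of $V_\tau$, and define sections $s_i(y)={\rm pr}\,\tau(y)^{-1}w_i$. Every section satisfies
$$
 f(y)=\sum_i(\tau(y)f(y),w_i)\,s_i(y),
$$
and the coefficients are functions on $M$. For a scalar-valued distribution $r$ on sections of $E$, define $r^i\in\mathcal D'(M)$ by $\jp{r^i,g}=\jp{r,gs_i}$. Regard ${\rm pr}$ as an element of $(V_\tau^*\otimes E_0)^K$ and $w_i$ as a functional on $V_\tau^*$. Then
\begin{align*}
 \F r(\xi)u&=\sum_i(I\otimes w_i^*)\F r^i(\xi\otimes\tau)u,&&u\in(V_\xi\otimes E_0)^K,\\
 \F r^i(\xi)u&=(I\otimes w_i)\F r(\xi\otimes\tau^*)(u\otimes{\rm pr}),&&u\in V_\xi^K .
\end{align*}
The proof of Lemma \ref{lem:mult}(i) uses only that the transform at a tensor product is the direct sum of the transforms at its components. It therefore applies to both formulae, for all but finitely many $\xi$, and the remaining $\xi$ are covered by \eqref{eq:crude}. In either norm, $\F r$ is thus $O(\jp{\xi}^{m'})$ if and only if all the $\F r^i$ are.

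Apply this to the $F_0$-components of $q\partial_x^\beta r_x$. Each of (B), (C), (D) becomes the same condition on finitely many scalar families $r_x^i$, to which Proposition \ref{prop} applies. These families and the entries of the kernel in local frames are combinations of each other, with coefficients smooth in $(x,y)$. Lemma \ref{lem:chart} now gives the characterisation. The upper bound in Section \ref{sec4} also applies to the $r_x^i$, because \eqref{eq:equiv} is not needed when $\vartheta=1-\rho$.

For sharpness let $A_0$ be the operator of Section \ref{sec:sharp}, and take sections $s_E$ of $E$ and $s_F$ of $F$ which do not vanish at $o$. The scalar kernels of $Af=s_FA_0\big((f,s_E)\big)$ are those of $A_0$ multiplied by smooth functions of $(x,y)$. By \eqref{eq:module} and Leibniz' rule, $A$ satisfies the operator norm estimates. If $A$ had order $m'<m+\kappa(1-\rho)/2$, so would the localisation of $A_0$ near $o$. This contradicts the growth of $a_{A_0}(e,R_j\eta_0)$.
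\end{proof}

\end{document}
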